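# Magic squares and the rigid kernel of the Hanoihedral groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrido and Šunić gave the first self-similar branch groups with infinite rigid kernel. We give a short, self-contained proof of all seven parts of their main theorem. The rigid kernel, the congruence closure and the index formulas all follow from one fact: on a toroidal board of odd size, the row, column and diagonal sums of a matrix over $\mathbb F_2$ can be prescribed freely, provided that their totals agree.

## 1. Introduction

### Notation

Let $d\ge3$ be odd, let $X=\mathbb Z/d\mathbb Z$, and let $X^*$ be the tree of words over $X$, with root $\epsilon$. An automorphism $g$ of $X^*$ induces a *root permutation* $\pi(g)$ of $X$. Its *sections* $g_v$ are defined by $g(vw)=g(v)g_v(w)$. Let $\delta_v(h)$ act as $h$ on the subtree at $v$ and trivially elsewhere, and put $X^n*H=\prod_{v\in X^n}\delta_v(H)$. For $x\in X$ we have
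$$(gh)_x=g_{h(x)}h_x,\qquad g\,\delta_x(h)\,g^{-1}=\delta_{g(x)}(g_xhg_x^{-1}).\tag{1}$$

A group $G\le\operatorname{Aut}(X^*)$ is *self-similar* if it contains all sections of its elements. Such a group is

- *self-replicating* if $\{g_x: g\in G,\ g(x)=x\}=G$ for every $x\in X$;
- *contracting* if one finite set contains all sufficiently deep sections of each element;
- *regular branch over $K$* if it is level-transitive, $K$ is normal of finite index, and $X*K\le K$.

Let $\Delta=\{x\mapsto\pm x+t: t\in X\}$ be the dihedral group of order $2d$. It is generated by its reflections $\mu_i(x)=2i-x$. Let $s:\Delta\to\mathbb F_2$ be $0$ on rotations and $1$ on reflections. Let $W$ be the closed group of all $f\in\operatorname{Aut}(X^*)$ with $\pi(f_v)\in\Delta$ for every $v$, and write $s(f)=s(\pi(f))$.

The *Hanoihedral group* is $D=\langle a_i:i\in X\rangle\le W$, where
$$\pi(a_i)=\mu_i,\qquad (a_i)_i=a_i,\qquad (a_i)_x=1\quad(x\ne i).$$
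It is self-similar. Each $a_i$ is an involution, because $a_i^2=\delta_i(a_i^2)$. For $d=3$, $D$ is the Hanoi Towers group.

Write $\mathrm{St}_G(n)$ for the stabiliser of level $n$ in $G$, and $\overline D$ for the closure of $D$ in $\operatorname{Aut}(X^*)$. The *rigid stabiliser* $R_n$ is generated by the elements of $D$ of the form $\delta_v(h)$ with $v\in X^n$. The *rigid kernel* is the kernel of the natural map
$$\psi:\ \varprojlim D/R_n\longrightarrow\varprojlim D/\mathrm{St}_D(n)=\overline D .$$

### The theorem

**Theorem** (Garrido–Šunić [3, Theorem 1]). *Let $d\ge3$ be odd. For $n\ge1$ put $N_n=(d^n-1)/(d-1)$.*

**(i)** *$D$ is self-similar, self-replicating, contracting, and regular branch over $D'$.*

**(ii)** *$D/\mathrm{St}_D(1)=\Delta$.*

**(iii)** *$D/D'\cong\mathbb F_2^{\,d}$ and $|D':X*D'|=d\cdot2^{(d-1)(d-2)}$.*

**(iv)** *$R_n=X^n*D'$ and $|D:R_n|=2^{(d-2)d^n+2}\,d^{N_n}$.*

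**(v)** *The rigid kernel is isomorphic to $A\times\prod_{X^*\setminus\{\epsilon\}}B$, where $A$ and $B$ are elementary abelian $2$-groups of ranks $(d-1)(d-2)$ and $(d-1)(d-3)$. In particular, it is a Klein four-group for $d=3$ and is isomorphic to $\prod_{\mathbb N}\mathbb Z/2\mathbb Z$ for $d\ge5$.*

**(vi)** *$\overline D$ is finitely constrained by patterns of size $2$: it consists of the $f\in W$ such that*
$$s(f_v)=\sum_{x\in X}s(f_{vx})\qquad\text{for all }v\in X^*.\tag{2}$$

**(vii)** *$\overline D$ is regular branch over $\mathrm{St}_{\overline D}(1)$, and $|D:\mathrm{St}_D(n)|=|\overline D:\mathrm{St}_{\overline D}(n)|=2^{d^{n-1}}d^{N_n}$. The Hausdorff dimension of $\overline D$ in $W$ is $1-\frac{\log2}{d\log 2d}$.*

### Previous work

For $d=3$ the rigid kernel was computed by Bartholdi, Siegenthaler and Zalesskii [1], and Skipper [7] gave a simpler proof. Saha and Krishna [6] have since found non-torsion rigid kernels in a different family. Cavalieri, Garciarena and Noce [2] treat contraction, self-replication and abelianisation for a family containing $D$. For $d\ge5$, the only proof of the theorem that I know is the one in [3].

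That proof realises the branch completion as a tree shift, using a result of [1]. It develops surjectivity, finiteness and splitting criteria for an auxiliary inverse system. It then computes two subquotients of $\mathrm{St}_D(2)$ by finding explicit bases and relations. The description of $\overline D$ is deduced from the resulting orders, and its branching from a theorem of Penland and Šunić [5].

### What is new

We arrange the abelianised first-level sections of an element as a $d\times d$ matrix. Membership in $D$, the image in $D/D'$ and the parities of the sections become its diagonal sums, column sums and row sums. A single formula prescribes all these sums at once (Lemma 1).

With one induction on the tree (Proposition 5), this replaces all the steps just listed. The general criteria of [3] are not needed, and there is no calculation in $\mathrm{St}_D(2)$. The longest word whose sections we compute has four letters. The isomorphism in (v) also becomes explicit: $B$ is the space of pandiagonal magic squares over $\mathbb F_2$ with magic sum zero.

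The first-level facts in Section 3 are from [3]. So are the ideas of counting letters, squaring a four-letter word, following walks in $K_{d,d}$, and decorating vertices with cosets of $D'$. We prove everything we use. The only outside result in the proof is Euler's theorem on trails in graphs.

## 2. Line sums

Let $V=\mathbb F_2^X$. Write $\Sigma c$ for the sum of the coordinates of $c\in V$, and let $V_0=\{c\in V:\Sigma c=0\}$.

The *board* is $X\times X$, with the cell $(x,y)$ in row $x$ and column $y$. For $\tau\in\Delta$, the *diagonal* $\tau$ is the set of cells $(x,\tau(x))$. This gives four families of $d$ *lines*: rows, columns, rotation diagonals and reflection diagonals. Each family partitions the board. Since $d$ is odd, **two lines from different families meet in exactly one cell.**

A *matrix* is a function from the board to $\mathbb F_2$. Let $B$ be the space of matrices whose $4d$ line sums all vanish. A matrix has *type* $\sigma\in\Delta$ if its sum along each diagonal $\tau$ is
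$$[\tau=1]+[\tau=\sigma]\in\mathbb F_2,$$
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one. Thus type $1$ means that all diagonal sums vanish.

**Lemma 1.** *We have $\dim B=(d-1)(d-3)$. For $\sigma\in\Delta$ and $r,c\in V$, a matrix of type $\sigma$ with row sums $r$ and column sums $c$ exists if and only if $\Sigma r=\Sigma c=s(\sigma)$. These matrices then form a coset of $B$.*

*Proof.* Prescribe a value $p(\ell)\in\mathbb F_2$ for each line $\ell$. If these values are the line sums of a matrix, then the four families have the same total. Conversely, suppose that they have the same total $t$. Use back-projection, as in discrete tomography: for each cell $z$, put
$$M(z)=t+\sum_{\ell\ni z}p(\ell).$$
A line $\ell$ meets each line of the other three families once. So the sum of $M$ along $\ell$ is $dt+d\,p(\ell)+3t=p(\ell)$.

The map taking a matrix to its line sums therefore has rank $4d-3$, and its kernel $B$ has dimension $d^2-4d+3$. Finally, the diagonal sums prescribed by type $\sigma$ have total $s(\sigma)$ over the reflections, and also over the rotations. ∎

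## 3. The first level

Let $\Gamma$ be the graph with vertex set $\Delta$ in which each cell is an edge, joining the two diagonals through it. This is the complete bipartite graph on the rotations and the reflections.

The edges at $\tau$ are the cells $(x,i)$ with $\tau(x)=i$. Such an edge leads to $\mu_i\tau$, because $\mu_i$ fixes $i$. Hence words in the $a_i$, read from right to left, correspond bijectively to walks in $\Gamma$ starting at $1$. The walk ends at the root permutation of the word.

By (1), multiplying $h$ on the left by $a_i$ changes only one first-level section, the one at $x=h^{-1}(i)$, which becomes $a_ih_x$. This gives the following rule.

> **Walk rule.** A step through the cell $(x,i)$ reads the letter $a_i$ and multiplies the section at $x$ on the left by $a_i$.

In particular, the letters of a word $w$ are distributed among $d$ words $w_x$, which represent its sections.

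**Lemma 2.** *Word length in $D$ satisfies $|g_x|\le(|g|+1)/2$ for $x\in X$. Counting each letter modulo $2$ defines an epimorphism $e:D\to V$ with kernel $D'$, and*
$$e(g)=\sum_{x\in X}e(g_x),\qquad \Sigma e(g)=s(g).\tag{3}$$

*Proof.* Suppose that $w$ has no equal adjacent letters. Then consecutive steps use distinct cells of one diagonal, and these lie in distinct rows. So $|w_x|\le(|w|+1)/2$.

Suppose that some word representing $1$ contains a letter an odd number of times, and take a shortest such word $w$. It has no equal adjacent letters and $|w|\ge2$, so all the $w_x$ are shorter. They represent $1$, and one of them contains that letter an odd number of times, a contradiction.

Thus $e$ is well defined, and it is clearly onto. Since $D$ is generated by $d$ involutions, $|D:D'|\le2^d$, so $\ker e=D'$. The first identity in (3) follows from the walk rule, and the second holds on the generators. ∎

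**Lemma 3.** *$X*D'\le D'$.*

*Proof.* For $x\ne y$, conjugation by $a_{(x+y)/2}$ takes $\delta_x(h)$ to $\delta_y(h)$, by (1). So the subgroup $H=\{h\in D:\delta_x(h)\in D'\}$ does not depend on $x$. It is normal in $D$, because $a_x\delta_x(h)a_x=\delta_x(a_xha_x)$ for every $x$.

Given $i\ne j$, put $t=(j-i)/2$ and $m=i+t$. The walk of $g=a_ma_ja_ma_i$ passes through the cells $(i,i)$, $(i-t,m)$, $(i,j)$, $(i+t,m)$ and returns to $1$. Thus
$$g=\delta_i(a_ja_i)\,\delta_{i-t}(a_m)\,\delta_{i+t}(a_m),\tag{4}$$
where the three positions are distinct. Hence $\delta_i((a_ja_i)^2)=g^2\in\ker e=D'$. So $H$ contains the commutator of any two generators, and therefore $H\ge D'$. ∎

**Lemma 4.** *Let $g\in W$ have $g_x\in D$ for all $x\in X$, and let $M(g)$ be the matrix whose row $x$ is $e(g_x)$. Then $g\in D$ if and only if $M(g)$ has type $\pi(g)$.*

*Proof.* Put $\sigma=\pi(g)$. If $g\in D$, a word for $g$ gives a walk from $1$ to $\sigma$. By the walk rule, $M(g)$ counts the uses of each edge modulo $2$. Its sum along the diagonal $\tau$ counts the arrivals at and departures from $\tau$, so it equals $[\tau=1]+[\tau=\sigma]$.

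Conversely, suppose that $M(g)$ has type $\sigma$. Double each edge of $\Gamma$ on which $M(g)$ vanishes. The resulting multigraph is connected. Its vertices of odd degree are $1$ and $\sigma$, or there are none if $\sigma=1$. By Euler's theorem, it has a walk from $1$ to $\sigma$ that uses every edge exactly once. The corresponding $h\in D$ has $\pi(h)=\sigma$ and $M(h)=M(g)$. Hence
$$h^{-1}g=\prod_{x\in X}\delta_x(h_x^{-1}g_x)\in X*D'\le D.\qquad∎$$

**Rigid stabilisers.** Iterating Lemma 3 gives $X^n*D'\le R_n$. Conversely, let $\delta_{vx}(h)\in D$ with $x\in X$. Its sections $\delta_x(h)$ and $h$ lie in $D$. The matrix $M(\delta_x(h))$ has type $1$ and vanishes outside row $x$. Each diagonal meets that row once, so $e(h)=0$. Therefore
$$R_n=X^n*D'\qquad(n\ge1).$$

If $g,h\in D$ agree on $X^n$, then $h^{-1}g=\prod_{v\in X^n}\delta_v(h_v^{-1}g_v)$. Also, by (3), the vectors $e(g_v)$ on level $n$ determine those on earlier levels. So for $g,h\in D$,
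$$gR_n=hR_n\iff g,h\text{ agree on }X^n\text{ and }e(g_v)=e(h_v)\text{ for all }|v|\le n.\tag{5}$$

## 4. The fibres of $\psi$

For a map $u:X^*\to V$, let $U_v$ be the matrix whose row $x$ is $u(vx)$. Call $u$ a *labelling* of $f\in W$ if, for every $v$,
$$U_v\ \text{ has type }\pi(f_v)\text{ and column sums }u(v).$$

**Proposition 5.** *For $f\in W$, the fibre $\psi^{-1}(f)$ is in bijection with the set of labellings of $f$. For $f=1$, this is an isomorphism of topological groups, where the labellings are regarded as a subgroup of $V^{X^*}$.*

*Proof.* A point of the fibre is a compatible sequence $(g^{(n)}R_n)_{n\ge1}$ in which $g^{(n)}\in D$ agrees with $f$ on $X^n$. Put $u(v)=e(g^{(n)}_v)$ for any $n\ge|v|$. By (5), $u$ is well defined and determines the sequence. It is a labelling by Lemma 4 and (3).

Conversely, let $u$ be a labelling of $f$. Let $g^{(n)}$ be an automorphism that agrees with $f$ on $X^n$ and whose section at each $v\in X^n$ lies in $e^{-1}(u(v))$. Working from level $n$ back to the root, Lemma 4 and (3) show that $g^{(n)}_v\in D$ and $e(g^{(n)}_v)=u(v)$ for all $|v|\le n$. In particular, $g^{(n)}\in D$. By (5), the cosets $g^{(n)}R_n$ are compatible, and they give back $u$.

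If $f=1$, then $g^{(n)}\in\mathrm{St}_D(n)$. On this group the maps $g\mapsto e(g_v)$ with $|v|\le n$ are homomorphisms, so the bijection is a homomorphism. It is a homeomorphism because, by (5), the $n$th coset and the labels on levels at most $n$ determine each other. ∎

## 5. Proof of the theorem

**(i) and (ii).** The $\mu_i$ generate $\Delta$, which gives (ii). For $x,i\in X$ and $m=(x+i)/2$, the element $a_ma_ia_m$ fixes $x$ and has section $a_i$ there. So $D$ is self-replicating. Being transitive on $X$, it is then transitive on every level, by induction. By Lemma 2, all sufficiently deep sections of an element have length at most $1$, so $D$ is contracting. It is regular branch over $D'$ by Lemmas 2 and 3.

**(iii).** Lemma 2 gives $D/D'\cong V$. By (3), (5) and Lemma 4, the cosets of $R_1=X*D'$ in $D'$ correspond to the pairs $(\sigma,M)$ in which $M$ has type $\sigma$ and zero column sums. By Lemma 1, such a pair is obtained by choosing any of the $d$ rotations, any row sums in $V_0$, and then any of $|B|$ matrices. The index is therefore
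$$d\cdot2^{d-1}\cdot2^{(d-1)(d-3)}=d\cdot2^{(d-1)(d-2)}.$$

**(iv).** We have shown that $R_n=X^n*D'$. The chain $D\ge D'\ge X*D'\ge\dots\ge X^n*D'$ gives
$$|D:R_n|=2^d\,|D':X*D'|^{1+d+\dots+d^{n-1}}=2^{(d-2)d^n+2}\,d^{N_n}.$$

**(v).** By Proposition 5, the rigid kernel is the group of labellings of $1$. By Lemma 1, these take values in $V_0$.

Let $u:X^*\to V_0$ be any map. The row sums of $U_v$ vanish. The matrix $C_v$ all of whose rows equal $u(v)$ has zero row and diagonal sums, and has column sums $d\,u(v)=u(v)$. So $u$ is a labelling of $1$ exactly when $b_v=U_v-C_v$ lies in $B$ for every $v$.

Thus $u(\epsilon)\in V_0$ and the squares $b_v\in B$ can be chosen freely, and they determine $u$ by
$$u(vx)=u(v)+(\text{row }x\text{ of }b_v).$$
This correspondence is linear and continuous in both directions. Hence
$$\ker\psi\cong V_0\times\prod_{v\in X^*}B .$$
Combine $V_0$ with the factor at the root to get $A=V_0\times B$, of rank $(d-1)+(d-1)(d-3)=(d-1)(d-2)$.

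**(vi).** By (3), every element of $D$ satisfies (2). This is a closed condition, so it holds on $\overline D$.

Conversely, let $f\in W$ satisfy (2). Choose $u(\epsilon)$ with $\Sigma u(\epsilon)=s(f)$. Suppose that $u(v)$ has been chosen with $\Sigma u(v)=s(f_v)$. By (2) and Lemma 1, there is a matrix of type $\pi(f_v)$ with column sums $u(v)$ and row sums $(s(f_{vx}))_{x\in X}$. Let $u(vx)$ be its row $x$. Then $\Sigma u(vx)=s(f_{vx})$, so the construction continues and produces a labelling of $f$. By Proposition 5, $f\in\overline D$.

**(vii).** If $f\in\mathrm{St}_{\overline D}(1)$, then $\delta_x(f)$ satisfies (2) and fixes the first level. So the self-similar, level-transitive group $\overline D$ is regular branch over $\mathrm{St}_{\overline D}(1)$.

The groups $D$ and $\overline D$ induce the same permutation group on $X^n$. The action of $f\in\overline D$ on $X^n$ is given by the $N_n$ permutations $\pi(f_v)$ with $|v|<n$. Under (2), the $d^{n-1}$ values of $s$ on level $n-1$ are free and determine those on earlier levels. There are then $d$ choices of permutation at each vertex. Every such choice extends to a solution of (2): give each deeper vertex the permutation of its parent. The index is therefore $2^{d^{n-1}}d^{N_n}$.

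The Hausdorff dimension of $\overline D$ in $W$ is
$$\liminf_{n\to\infty}\frac{\log|\overline D:\mathrm{St}_{\overline D}(n)|}{\log|W:\mathrm{St}_W(n)|}
=\lim_{n\to\infty}\frac{d^{n-1}\log2+N_n\log d}{N_n\log 2d}
=1-\frac{\log2}{d\log2d},$$
since $d^{n-1}/N_n\to1-1/d$. This completes the proof. ∎

## 6. Two remarks

Neither remark is needed for the theorem.

**Other alphabets.** The proof uses only that $X$ is an abelian group of odd order $d\ge3$. The theorem therefore holds for every such $X$, with $\Delta$ the generalised dihedral group.

**Just infiniteness.** The introduction of [2] suggests a characterisation of just infiniteness under which $D$ would not be just infinite. Identity (4) shows otherwise.

**Proposition 6.** *For $d\ge5$, every proper quotient of $D$ is finite.*

*Proof.* Suppose that $\operatorname{Hom}(D',\mathbb Q)\ne0$. The group $D/D'$ acts on this space by commuting involutions. So there are a nonzero $\varphi:D'\to\mathbb Q$ and a character $\chi:D\to\{\pm1\}$ with $\varphi(gkg^{-1})=\chi(g)\varphi(k)$. Put $\varphi_x=\varphi\circ\delta_x$. Then $\varphi_y=\chi(a_{(x+y)/2})\varphi_x$ for $x\ne y$. These maps are nonzero, since $X*D'$ has finite index in $D'$.

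As $d\ge5$, the element $g$ in (4) commutes with $\delta_x(D')$ for some $x$. Hence $1=\chi(g)=\chi(a_i)\chi(a_j)$, so $\chi$ has the same value $c$ on all generators. For distinct $x,y,z$ we get $c\varphi_x=\varphi_z=c\varphi_y=c^2\varphi_x$, so $c=1$. Since $a_i$ inverts $(a_ja_i)^2$, the map $\varphi$ vanishes on these commutators and their conjugates. These generate $D'$, a contradiction.

As $D'$ is finitely generated, $D'/D''$ is therefore finite. Every nontrivial normal subgroup of a level-transitive group contains the derived subgroup of some rigid level stabiliser (see [4, Theorem 4] and its proof). Here $R_n'=X^n*D''$ has finite index in $D$. ∎
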